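\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\II}{\mathrm{I\!I}}
\numberwithin{equation}{section}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\title{Positive $p$-curvature beyond the surgery stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conditions of positive $p$-curvature lead from positive scalar curvature ($p=0$) to positive sectional curvature ($p=n-2$). We show that they remain topologically flexible until a bounded number of steps before the end of this scale. The product of any closed manifold with a large sphere has positive $p$-curvature for all $p\le n-6$. For $p\le n-r_0$, with $r_0$ an absolute constant, one can carry out arbitrary surgeries on the sphere in a range of dimensions linear in $n$. Homotopy spheres bounding parallelizable manifolds have positive $(n-4)$-curvature.

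As an application, on spin manifolds of dimension $n=4j-1\ge7$ the space of metrics of positive $p$-curvature, $p\le n-4$, is empty or has infinitely many path components. We also show that for $2$-connected manifolds and every fixed $p$, the $\alpha$-invariant is the only obstruction that survives products with manifolds of large dimension.
\end{abstract}

\maketitle

\section{Introduction}

For a linear subspace $\Pi$ of a tangent space of a Riemannian $n$-manifold, with orthonormal basis $(e_i)$, put $\scal(\Pi)=\sum_{i\ne j}\sec(e_i,e_j)$. The metric has \emph{positive $p$-curvature} if $\scal(\Pi)>0$ whenever $\dim\Pi=n-p$. These conditions were proposed by Gromov and developed by Labbi. They become stronger as $p$ grows from $0$ to $n-2$, and one would like to know where on this scale the flexibility of scalar curvature gives way to the rigidity of sectional curvature.

The main tool so far has been Labbi's theorem \cite{Lab} that positive $p$-curvature survives surgeries of codimension at least $p+3$. This theorem, its generalization by Hoelzel \cite{Hoe} and its parametrized form by Korda\ss{} \cite{Kor} underlie the results on existence in \cite{BL} and on spaces of metrics in \cite{BSW,FK}. For $p=n-r$ they allow only surgeries on spheres of dimension at most $r-3$. Likewise, the product metric on $T^d\times S^m$ qualifies only if $d\le r-2$.

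This suggests that positivity on $r$-planes should force the universal cover to have macroscopic dimension at most $r-2$. For $r=2$ this is the Bonnet--Myers theorem. For $r=n$ it is a conjecture of Gromov, for which a proof is given in the preprint \cite{OAI}. Our first result shows that in between there is no bound in terms of $r$ at all, as soon as $r\ge6$.

\begin{mthm}\label{A}
Let $B$ be any closed manifold of dimension $d\ge1$, let $m\ge32d^2$ and put $n=d+m$. Then $B\times S^m$ admits a metric of positive $p$-curvature for all $p\le n-6$.
\end{mthm}

If $6$ is replaced by a larger absolute constant, we obtain a statement about surgery, and the range becomes linear.

\begin{mthm}\label{B}
There are absolute constants $r_0$ and $c>0$ with the following property. If $W^{n+1}$ is a compact manifold built from handles of index at most $cn$, then $\partial W$ admits a metric of positive $p$-curvature for all $p\le n-r_0$.
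\end{mthm}

This covers every manifold obtained from $S^n$ by surgeries on spheres of dimension at most $cn-1$, where Labbi's theorem stops at dimension $r_0-3$. It also covers $T^d\times S^{n-d}$ for $d\le cn$. So the macroscopic dimension can be a fixed proportion of $n$.

Handles of the middle dimension can be treated by a different argument.

\begin{mthm}\label{C}
Let $k\ge3$ and $n=2k-1$, and let $W$ be obtained from $D^{2k}$ by attaching $k$-handles. Then $\partial W$ admits a metric of positive $p$-curvature for all $p\le n-4$.
\end{mthm}

Examples are all closed $2$-connected $7$-manifolds, and all exotic spheres of dimension $n\ge 7$ that bound parallelizable manifolds. Labbi's theorem applies to these handles only for $p\le(n-5)/2$.

Let $\mathcal R_p(M)$ be the space of metrics of positive $p$-curvature on $M$. Burkemper, Searle and Walsh \cite{BSW} proved the next statement for $p\le2j-3$, extending a theorem of Carr \cite{Car} for $p=0$.

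\begin{mthm}\label{D}
Let $M$ be a closed spin manifold of dimension $n=4j-1\ge7$ and let $p\le n-4$. If $\mathcal R_p(M)$ is not empty, it has infinitely many path components.
\end{mthm}

Finally we consider fixed $p$. Botvinnik and Labbi \cite{BL} approach the existence problem for $3$-connected manifolds through string bordism and its higher analogues, where the Witten genus enters. After stabilization the answer does not depend on $p$.

\begin{mthm}\label{E}
For a closed $2$-connected manifold $Y$ of dimension at least $7$ the following are equivalent.
\begin{enumerate}
\item $\alpha(Y)=0$.
\item There is $c>0$ such that $Y\times X$ admits a metric of positive $p$-curvature for every closed manifold $X$ with $p+1\le c\sqrt{\dim X}$.
\end{enumerate}
Statement (2) also holds for $Y=S^3$.
\end{mthm}

Theorems \ref{A}, \ref{B} and \ref{E} have a common source. If the metric of a large, nearly flat factor is sheared in many different ways as one moves along a compact factor, the Gauss equation contributes a positive term to planes tangent to the flat factor. This term is quadratic in the dimension of the plane, while the price paid on mixed planes is at most linear.

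Chen and Zhang \cite{CZ} recently varied the shape of a torus over a sphere to obtain $k$-positive Ricci curvature on $T^k\times S^m$, which disproves a conjecture of Wolfson. Their metrics are small perturbations of a product, and they gain one dimension over it. The tubes in Theorem \ref{A}, and the flat immersions around which they are built, go back to Gromov's work on immersions of small normal curvature \cite[1.1.F, 2.1.D]{Gro}; see also Petrunin \cite{Pet}. We add the estimate of their intrinsic curvature and a twist that removes the normal bundle. The use of plumbings with thin fibres in Theorem \ref{C} follows the strategy of Wraith \cite{Wra} for Ricci curvature.

Theorem \ref{A} is false for $p=n-2$, and we leave the three values $p=n-5,n-4,n-3$ open. We also do not decide whether the factor $X$ in Theorem \ref{E} can be omitted when $\dim Y$ is large compared with $p$.

\section{Preliminaries}

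\subsection{The scalar curvature of a plane}

Let $R$ be an algebraic curvature operator on $\E^n$. For a subspace $\Pi$ we write $\scal_R(\Pi)$ as above, so that $\scal_R(\Pi)$ is twice the trace of $R$ over $\Lambda^2\Pi$. It is zero if $\dim\Pi\le1$. We call $R$ \emph{positive on $r$-planes} if $\scal_R(\Pi)>0$ whenever $\dim\Pi=r$. By averaging over coordinate hyperplanes, this implies positivity on $(r+1)$-planes. For every subspace $P$,
\begin{equation}\label{compl}
\scal_R(P^\perp)=\scal(R)-2\tr_P\Ric(R)+\scal_R(P).
\end{equation}

Two lemmas reduce the verification of positivity to special planes.

\begin{lem}\label{diag}
Suppose that $R(e_i\wedge e_j)=K_{ij}\,e_i\wedge e_j$ for an orthonormal basis $(e_i)$. Then $\scal_R(\Pi)$ is a convex combination of the values of $\scal_R$ on the coordinate planes of the same dimension as $\Pi$.
\end{lem}

\begin{proof}
Let $\omega=\sum_I\omega_Ie_I$ be a unit multivector representing $\Pi$. The projection of $e_i\wedge e_j$ to $\Lambda^2\Pi$ has squared length $|\iota_{e_i}\iota_{e_j}\omega|^2=\sum_{I\ni i,j}\omega_I^2$. Hence $\scal_R(\Pi)=\sum_I\omega_I^2\sum_{i\ne j\in I}K_{ij}$, and $\sum_I\omega_I^2=1$.
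\end{proof}

For a symmetric bilinear form $T$ put
\[
\Theta_{R,T}(\Pi)=\scal_R(\Pi)+\tr T-2\tr_\Pi T .
\]

\begin{lem}\label{tilt}
Extend $R$ and $T$ by zero from $\E^k$ to $\E^k\oplus\E^l$. Then the minimum of $\Theta_{R,T}$ over all subspaces of $\E^{k+l}$ is attained at a subspace of $\E^k$.
\end{lem}

\begin{proof}
Compress the orthogonal projection onto $\Pi$ to $\E^k$. Let $(e_i)$ be an orthonormal eigenbasis of the result, with eigenvalues $a_i\in[0,1]$. Then
\[
\Theta_{R,T}(\Pi)=\sum_{i\ne j}a_ia_j\sec_R(e_i,e_j)+\tr T-2\sum_ia_iT(e_i,e_i).
\]
This is affine in each $a_i$, so its minimum over $[0,1]^k$ is attained at a vertex.
\end{proof}

\subsection{Surgery stable curvature conditions}

A \emph{curvature condition} is an open $\mathrm O(n)$-invariant set of algebraic curvature operators. We use the following known results.

\begin{thm}[{\cite[Theorem A]{Hoe}}]\label{hoelzel}
Let $q\ge3$, and let $C$ be a curvature condition which is a convex cone and contains the curvature operator of $S^{q-1}\times\E^{n-q+1}$. Then the class of closed manifolds with a metric satisfying $C$ is closed under surgeries of codimension at least $q$.
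\end{thm}

For positive $p$-curvature one can take $q=p+3$, which is Labbi's theorem.

\begin{thm}[\cite{BSW}]\label{trace}
Let $g\in\mathcal R_p(M)$, and let $M'$ arise from $M$ by a surgery of codimension at least $p+3$. The trace of the surgery has a metric of positive scalar curvature which is a product near the boundary, restricts to $g$ on $M$, and restricts to an element of $\mathcal R_p(M')$ on $M'$.
\end{thm}

\subsection{Local models}\label{models}

Let $g_\lambda$, $\lambda\gg1$, be metrics on a closed manifold. Suppose that for any sequence $\lambda_i\to\infty$ and any points $x_i$, a subsequence of the $g_{\lambda_i}$ converges in $C^2$, in suitable charts around $x_i$. We call the limits \emph{local models}. If all local models satisfy a curvature condition, then so does $g_\lambda$ for large $\lambda$, because the condition is open. In our applications $\lambda$ stretches a compact manifold, and data given on that manifold become constant in the limit.

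\section{Main Results}

\subsection{Main technical results}

The theorems rest on four propositions, which are proved in Sections \ref{s4}--\ref{s6}.

\begin{prop}\label{tube}
Let $N$ be an immersed submanifold of the unit sphere $S^{n+1}$ whose shape operators satisfy $\tr A_\nu^2\le2$ for all unit normal vectors $\nu$. Let $\rho=\arctan(1/\sqrt{18})$. Then
\[
(x,\nu)\longmapsto\cos\rho\cdot x+\sin\rho\cdot\nu
\]
is an immersion of the unit normal bundle, and the induced metric is positive on $6$-planes.
\end{prop}

\begin{prop}\label{thick}
There are absolute constants $r_0$ and $C_0$ with the following property. If $V$ is a compact manifold of dimension $d\ge1$, possibly with boundary, and $m\ge C_0d$, then $\partial(V\times D^{m+1})$ has a metric which is positive on $r_0$-planes.
\end{prop}

By a \emph{plumbing} we mean a manifold obtained from finitely many linear disc bundles over spheres by identifying disjoint trivialized pieces $D^b\times D^a$ in pairs. Each identification exchanges the two factors, possibly composed with reflections. The underlying graph may have cycles and multiple edges.

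\begin{prop}\label{plumb}
Let $W$ be a plumbing in which all bases and all fibres have dimension at least $3$. Then $W$ has a metric of positive scalar curvature which is a product near $\partial W$ and whose restriction to $\partial W$ is positive on $4$-planes.
\end{prop}

Let $C_*$ be the set of curvature operators $R$ on $\E^k$ for which there is a positive semidefinite $T$ with $\Theta_{R,T}(\Pi)>0$ for all subspaces $\Pi\subset\E^k$, of all dimensions from $0$ to $k$. This is a curvature condition and a convex cone.

\begin{prop}\label{warp}
Let $Y$ be a closed manifold with a metric satisfying $C_*$. Then there is $c>0$ such that $Y\times X$ has a metric of positive $p$-curvature for every closed $X$ with $p+1\le c\sqrt{\dim X}$.
\end{prop}

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{A}]
We first construct a flat immersion to which Proposition \ref{tube} applies. Let $q$ be the least power of $2$ with $q\ge2d$, so that $2q^2<32d^2$. Choose distinct $t_1,\dots,t_{2d}\in\mathbb F_q$ and put $a_j=(t_j,t_j^3)\in\mathbb F_q^2$. The sums $a_j+a_k$ with $j<k$ are pairwise distinct. Indeed, $t_j+t_k\neq0$ and
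\[
t_j^3+t_k^3=(t_j+t_k)^3+t_jt_k(t_j+t_k),
\]
so $a_j+a_k$ determines the sum and the product of $t_j$ and $t_k$.

Regard $\mathcal H=\ell^2(\mathbb F_q^2;\mathbb C)$ as a Euclidean space of dimension $2q^2$. The translations $T_j$ by $a_j$ are commuting self-adjoint involutions of $\mathcal H$. For $x\in\R^{2d}$ put
\[
g_x=\exp\Bigl(\mathrm i\sum_jx_jT_j\Bigr),\qquad\Phi(x)=g_x\delta_0 .
\]
Each $g_x$ is orthogonal, $\Phi(x+x')=g_x\Phi(x')$, and
\[
\partial_j\Phi=\mathrm i\,g_x\delta_{a_j},\qquad\partial_j^2\Phi=-\Phi,\qquad\partial_j\partial_k\Phi=-g_x\delta_{a_j+a_k}.
\]
So $\Phi$ is an isometric immersion into the unit sphere, and the vectors $\partial_j\partial_k\Phi$, $j<k$, are orthonormal. For a unit vector $\nu\perp\Phi(x)$, Bessel's inequality gives $\sum_{j,k}\langle\partial_j\partial_k\Phi,\nu\rangle^2\le2$. Hence, for every linear subspace $H\subset\R^{2d}$, the immersion $\Phi|_H$ satisfies the hypothesis of Proposition \ref{tube}. This remains true in the unit sphere of any Euclidean space containing $\mathcal H$.

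Now embed $B$ in $\R^{2d}$ and put $l=m-2q^2+2\ge0$. For $x\in B$ let $E_x=T_xB\oplus\R^l\subset\R^{2d+l}$. For $\lambda>0$ let $N_x^\lambda\subset\mathcal H$ be the orthogonal complement of $\Phi(\lambda x)$ and $d\Phi_{\lambda x}(T_xB)$. The bundle $N^\lambda\oplus TB$ is isomorphic to the pull-back of the bundle $\Phi^\perp\to\R^{2d}$, so it is trivial of rank $2q^2-1$. The unit sphere bundle of $N^\lambda\oplus E$ is therefore $B\times S^m$. Map it into $\mathcal H\oplus\R^{2d+l}$ by
\[
\Psi_\lambda(x,y)=\cos\rho\cdot\Phi(\lambda x)+\sin\rho\cdot y .
\]

Let $\lambda_i\to\infty$ and $x_i\to x$ in $B$. The submanifolds $\lambda_i(B-x_i)$ converge smoothly on bounded sets to $H=T_xB$, and over them the bundle $E$ converges to the constant space $E_x$. After composition with the isometries $g_{\lambda_ix_i}^{-1}\oplus\mathrm{id}$, the maps $\Psi_{\lambda_i}$ thus converge smoothly to the tube of radius $\rho$ around $\Phi|_H$ in the unit sphere of $\mathcal H\oplus E_x$. By Proposition \ref{tube} and \S\ref{models}, for large $\lambda$ the map $\Psi_\lambda$ is an immersion and the induced metric is positive on $6$-planes.
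\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $j$ be the largest index of a handle. If $j=0$, then $\partial W$ is a union of spheres. Otherwise put $d=2j+1$. For $c$ small enough, $j\le cn$ implies $n-d\ge C_0d$ and $n\ge d$.

In this stable range $W\cong V\times D^{n+1-d}$ for a $d$-dimensional handlebody $V$ with the same handle indices, cf.\ \cite{Wal66}. We recall the induction. Suppose that a handle of index $i\le j$ is attached to $V'\times D^{n+1-d}$. By general position its attaching sphere is homotopic, and hence isotopic, to a sphere embedded in $\partial V'$. The normal bundle of this sphere in $\partial V'$ is stably trivial of rank $d-i>i$. So it is trivial, and the given framing is homotopic to a stabilized one.

The theorem now follows from Proposition \ref{thick} with $m=n-d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Wall \cite{Wal62}, $W$ is determined up to diffeomorphism by the normal bundles of embedded spheres representing a basis of $H_k(W)$ and by their mutual intersection numbers $\lambda_{ij}$, $i\ne j$. Take the corresponding disc bundles and plumb the $i$th to the $j$th at $|\lambda_{ij}|$ points, preserving the orientations of the total spaces and with the sign of $\lambda_{ij}$. Join the components by $1$-handles.

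The resulting manifold and its boundary have the same free fundamental group. Attach $2$-handles along circles representing a free basis. We obtain a simply connected manifold $W'$ with simply connected boundary, whose reduced homology is free and concentrated in degree $k$. By Smale \cite{Sma}, $W'$ is a disc with $k$-handles attached. It has the same invariants as $W$, so $W'\cong W$.

The boundary of the plumbing has positive $(n-4)$-curvature by Proposition \ref{plumb}. The remaining surgeries have codimension at least $n-1=(n-4)+3$, so Theorem \ref{hoelzel} applies.
\end{proof}

The examples listed after Theorem \ref{C} bound such handlebodies by \cite{KM,Sma} and $\Omega_7^{\mathrm{Spin}}=0$.

\begin{proof}[Proof of Theorem \ref{D}]
We follow Carr's argument \cite{Car} and may assume that $M$ is connected. Take $i$ copies of the $E_8$-plumbing of tangent disc bundles of $S^{2j}$. Add two trivial bundles, the first plumbed to one vertex of each copy and the second plumbed only to the first. This gives a parallelizable plumbing $W_i$ with intersection form the sum of $i$ copies of $E_8$ and a hyperbolic plane.

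Let $i$ run through the multiples of the order of $bP_{4j}$. Then $\partial W_i\cong S^n$ by \cite{KM}. The closed spin manifold $\widehat W_i=W_i\cup D^{n+1}$ has signature $8i$, and only its top Pontryagin class is non-zero. Hence $\widehat A(\widehat W_i)=\kappa i$ for a constant $\kappa\ne0$ depending only on $j$.

Fix $g\in\mathcal R_p(M)$. Apply Theorem \ref{trace} to the connected sum of $(M,g)$ with $\partial W_i$, and fill in $W_i$ using Proposition \ref{plumb}. We obtain a metric of positive scalar curvature on $(M\times[0,1])\#\widehat W_i$. It is a product near the boundary and restricts there to $g$ and to some $g_i\in\mathcal R_p(M)$.

If $g_i$ and $g_{i'}$ lie in the same path component, then a slowly traversed path between them gives a cylinder of positive scalar curvature. Gluing produces such a metric on $(M\times S^1)\#\widehat W_i\#(-\widehat W_{i'})$. This spin manifold has $\widehat A$-genus $\kappa(i-i')$, so $i=i'$ by Lichnerowicz's theorem.
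\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Let $F$ have dimension $q\ge3$ and $\sec\ge1$, and put $T=\frac12g_F$. For an $i$-plane $\Pi$ tangent to $F$,
\[
\Theta_{R,T}(\Pi)\ge i(i-1)+\tfrac q2-i\ge\tfrac q2-1>0 .
\]
By Lemma \ref{tilt}, $F\times\E^l$ satisfies $C_*$ for every $l\ge0$. Together with Proposition \ref{warp} this settles the case $Y=S^3$. It also has two further consequences. First, $C_*$ is preserved by surgeries of codimension at least $4$, by Theorem \ref{hoelzel}. Second, the total space of any $\mathbb HP^2$-bundle with structure group $\mathrm{PSp}(3)$ over a closed base satisfies $C_*$. Indeed, a connection metric with stretched base has the local model $\mathbb HP^2\times\E^l$.

Suppose that $\alpha(Y)=0$. Then $Y$ is spin bordant to such a total space or to a sphere \cite{Sto,KS}. As $Y$ is $2$-connected and $\dim Y\ge7$, it arises from that manifold by surgeries of codimension at least $4$ \cite[Proposition 3.4]{BL}. So $Y$ has a metric satisfying $C_*$, and (2) follows from Proposition \ref{warp}.

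Conversely, let $X$ be a high power of a closed spin $8$-manifold with $\widehat A=1$. If $\alpha(Y)\ne0$, then $\alpha(Y\times X)\ne0$, and $Y\times X$ has no metric of positive scalar curvature \cite{Hit}.
\end{proof}

\section{Proofs of Propositions \ref{tube} and \ref{thick}}\label{s4}

\subsection{Tubes in the sphere}

\begin{proof}[Proof of Proposition \ref{tube}]
Put $t=\tan\rho$, so that $t^2=1/18$. Let $a_i$ be the eigenvalues of $-A_\nu$ and $x_i=ta_i$. Then $\sum x_i^2\le1/9$, and in particular $1+x_i\ge2/3$.

The differential of the tube map multiplies the $i$th eigenvector by $\cos\rho\,(1+x_i)$, and the vectors tangent to the normal sphere by $\sin\rho$. So the map is an immersion. Differentiating the unit normal $-\sin\rho\cdot x+\cos\rho\cdot\nu$ gives the principal curvatures. They are $(a_i-t)/(1+x_i)$ in the \emph{horizontal} directions $X_i$, and $1/t$ in the \emph{vertical} directions $v,w$ tangent to the normal sphere.

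By the Gauss equation the curvature operator is diagonal in a principal frame. With $u_i=x_i/(1+x_i)$ its eigenvalues are
\[
K(v,w)=19,\qquad K(v,X_i)=19u_i,\qquad K(X_i,X_j)=19\Bigl(u_iu_j+\frac{(1-u_i)(1-u_j)}{18}\Bigr).
\]
By Lemma \ref{diag} it suffices to consider a plane $\Pi$ spanned by $k$ vertical and $6-k$ horizontal principal directions. Let $U=\sum u_i$ and $V=\sum u_i^2$, summed over the latter, and put $h=U+k$. Then
\begin{align*}
\tfrac{18}{19}\scal(\Pi)&=18\bigl(k(k-1)+2kU+U^2-V\bigr)+(6-k-U)^2-(6-k-2U+V)\\
&=19h^2-10h+30-19k-19V .
\end{align*}
Since $|u_i|\le\frac32|x_i|$, we have $V\le\frac14$. Therefore
\[
\tfrac{18}{19}\scal(\Pi)\ge19h^2-10h+\tfrac{101}4-19k .
\]
If $k\le1$, the right-hand side is at least $\frac{25}4-\frac{25}{19}>0$.

Let $k\ge2$. There are at most four horizontal directions, and $u_i\ge x_i-\frac32x_i^2$. So $U\ge-\frac23-\frac16$, that is, $h\ge k-\frac56$. The right-hand side is increasing in $h$ in this range, so it is at least
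\[
19\bigl(k-\tfrac56\bigr)^2-10\bigl(k-\tfrac56\bigr)+\tfrac{101}4-19k .
\]
This is increasing in $k$ for $k\ge2$, and it equals $\frac{13}9$ at $k=2$.
\end{proof}

\subsection{Reducing the dimension of the fibre}

The tube needs about $d^2$ normal directions because the second fundamental form of $\Phi$ records all off-diagonal entries of a symmetric matrix. An $r$-plane only involves matrices of rank at most $r$, and for those a linear number of directions suffices. Below, $|S|$ is the Hilbert--Schmidt norm.

\begin{thm}[{Cand\`es--Plan \cite[Theorem 2.3]{CP}}]\label{rip}
There is an absolute constant $C_1$ such that for $m+1\ge C_1Dr$ there is a linear map $L$ from the real $D\times D$ matrices to $\R^{m+1}$ with
\[
\tfrac12|S|^2\le|LS|^2\le\tfrac32|S|^2\qquad\text{whenever }\operatorname{rank}S\le r .
\]
\end{thm}

\begin{proof}[Proof of Proposition \ref{thick}]
Let $r\ge25$ be an integer to be fixed below, and put $\varepsilon=r^{-1/2}$ and $D=2d+1$. Take $L$ from Theorem \ref{rip}, and write $X\cdot X'=\frac12(X\otimes X'+X'\otimes X)$. The letter $C$ denotes absolute constants, which in particular do not depend on $r$, $d$ or $m$.

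\emph{The metric.} Attach an open collar to $V$ and embed the resulting manifold $V'$ in $\R^D$. Choose a function $s$ on $V'$ which is negative in the interior of $V$, increases along the collar, and satisfies $s=0$ and $|ds|=1$ on $\partial V$. Fix once and for all a smooth convex function $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi(1)=1$. For large $\lambda$ the hypersurface
\[
M_\lambda=\{(x,y)\in V'\times\R^{m+1}:|y|^2+\psi(\lambda s(x))=1\}
\]
is diffeomorphic to $\partial(V\times D^{m+1})$. Give it the metric induced by the quadratic form
\[
(X,v)\longmapsto\lambda^2\bigl(|X|^2+2\varepsilon\langle y,L(X\cdot X)\rangle\bigr)+|v|^2 .
\]
For $|y|\le1$ the bracket lies between $\frac12|X|^2$ and $\frac32|X|^2$.

The local models are the hypersurfaces $\{f=1\}$ in $H\times\R^{m+1}$, where $H\subset\R^D$ is a linear subspace, the ambient metric is
\[
G=|X|^2+2\varepsilon\langle y,L(X\cdot X)\rangle+|v|^2 ,
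\]
and either $f=|y|^2$ or $f=|y|^2+\psi(\ell(x))$ with $\ell$ affine and $|d\ell|=1$. By \S\ref{models} it suffices to treat these.

\emph{The ambient curvature.} For constant vector fields $U=(X,v)$, $U'$, $U''$ put $\Gamma(U,U')=\nabla_UU'$. Then
\[
G(\Gamma(U,U'),U'')=\varepsilon\bigl(\langle v,L(X'\cdot X'')\rangle+\langle v',L(X\cdot X'')\rangle-\langle v'',L(X\cdot X')\rangle\bigr).
\]
In particular $|\Gamma(U,U')|\le C\varepsilon|U||U'|$. The coefficients of $G$ are affine functions, so
\[
R^G(U,U',U',U)=|\Gamma(U,U')|^2-G(\Gamma(U,U),\Gamma(U',U')).
\]
Let $U_i=(X_i,v_i)$ be a $G$-orthonormal basis of an $r$-plane $\Pi$ tangent to $\{f=1\}$. Put $b=\sum|v_i|^2$ and $\gamma=\sum\Gamma(U_i,U_i)$. The Gauss equation gives
\begin{equation}\label{gauss}
\scal(\Pi)=\sum_{i,j}|\Gamma(U_i,U_j)|^2-|\gamma|^2+(\tr_\Pi\II)^2-\bigl|\II|_\Pi\bigr|^2 .
\end{equation}

The $\R^{m+1}$-component of $\Gamma(U_i,U_j)$ is $-\varepsilon L(X_i\cdot X_j)$. Moreover $|X_i\cdot X_j|^2\ge\frac12|X_i|^2|X_j|^2$ and $\sum|X_i|^2\ge\frac23(r-b)$. Hence
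\[
\sum_{i,j}|\Gamma(U_i,U_j)|^2\ge\frac{\varepsilon^2}4\Bigl(\sum_i|X_i|^2\Bigr)^2\ge\frac{(r-b)^2}{9r}\ge\frac r9-b .
\]
The matrix $a=\sum X_i\cdot X_i$ has rank at most $r$ and operator norm at most $2$, so $|La|^2\le6r$. Consequently
\[
|\gamma|^2\le\varepsilon^2|La|^2+C\varepsilon^2\Bigl(\sum_i|v_i||X_i|\Bigr)^2\le C(1+b).
\]

\emph{The second fundamental form.} Convexity gives $\psi'\ge\psi$ on $(-\infty,1]$. So on $\{f=1\}$ the norm $|df|_G$ lies between two positive absolute constants. Let $\nu$ be the unit normal in the direction of $\nabla f$, and let $D^2f$ be the Euclidean Hessian. On $\Pi$ we have $\II=S-E$, where
\[
S=D^2f/|df|_G,\qquad E=G(\Gamma(\cdot,\cdot),\nu).
\]
The form $S$ satisfies $C^{-1}|v|^2\le S(U,U)\le C|U|^2$. With $\tau=\tr_\Pi S$ this gives $b\le C\tau$ and $|S|^2\le C\tau$. For $E$ we have $|\tr_\Pi E|\le|\gamma|$ and $|E|^2\le r(C\varepsilon)^2\le C$. Therefore
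\[
(\tr_\Pi\II)^2-\bigl|\II|_\Pi\bigr|^2\ge\tfrac12\tau^2-|\gamma|^2-C(1+\tau).
\]
Inserting the three estimates into \eqref{gauss}, we obtain
\[
\scal(\Pi)\ge\frac r9+\frac{\tau^2}2-C(1+\tau)\ge\frac r9-C'
\]
with $C'$ absolute. Fix $r=r_0>\max\{25,9C'\}$ and put $C_0=3C_1r_0$.
\end{proof}

\section{Proof of Proposition \ref{plumb}}\label{s5}

The idea is to form the necks in the bases, where they are only necks around points, and to shrink the fibres afterwards.

\subsection{The bases}

Let $S^b$ be one of the bases. We construct a metric with cylindrical ends on the complement of the plumbing points, which is positive on $3$-planes and round outside small discs. By Lemma \ref{diag}, a metric $dt^2+f(t)^2g_{S^{b-1}}$ is positive on $3$-planes if
\begin{equation}\label{neck}
f'^2<1\qquad\text{and}\qquad2ff''<1-f'^2 .
\end{equation}
The round metric, $f=\sin t$, solves $ff''=\beta\,(1-f'^2)$ with $\beta=-1$. Continue the solution towards smaller $t$, while $\beta$ is raised to $\frac14$ on a short interval. From then on $(1-f'^2)f^{1/2}$ is constant. So $f'$ reaches $0$ at a point where $f$ is positive. Multiply $f''$ by a suitable cutoff function near that point, so that $f$ becomes equal to a constant $\delta>0$. This is a $C^1$-small change that does not increase $f''$, so \eqref{neck} persists.

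Given $0<\varepsilon<\delta$, let $f$ decrease further from $\delta$ to the constant $\varepsilon$, so slowly that $|f'|,|ff''|\le\frac14$. Then \eqref{neck} still holds, and $\sec\ge-\frac14\varepsilon^{-2}$ on this part. We use the same $\varepsilon$ for all bases and all ends.

\subsection{The boundary}

On each bundle, of rank $a$ say, fix a metric connection which is the trivial one outside a compact subset of the round part of the base. Give the sphere bundle the connection metric with fibres $S^{a-1}(\varepsilon)$.

Where the connection is trivial, this is a Riemannian product with diagonal curvature operator. A coordinate $4$-plane with at least three base directions has positive scalar curvature, because the base is positive on $3$-planes. A coordinate $4$-plane with at most two base directions has $\scal\ge2\varepsilon^{-2}+2\min\{0,\inf\sec\}$, with the infimum taken over the base. This is positive for small $\varepsilon$. So Lemma \ref{diag} applies.

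Over the round part we use O'Neill's formulas \cite[9.28, 9.32, 9.69]{Bes} for a submersion with totally geodesic fibres. In an adapted orthonormal frame, the curvature tensor differs from that of the product by terms of size $O(\varepsilon)$ and by the terms $\langle(\nabla_UA)_XY,V\rangle$. The latter are bounded, and they are skew both in the horizontal vectors $X,Y$ and in the vertical vectors $U,V$. For orthonormal $X+U$ and $Y+V$ this gives
\begin{align*}
\sec(X+U,Y+V)&\ge|X\wedge Y|^2+\varepsilon^{-2}|U\wedge V|^2-C|U\wedge V|-C\varepsilon\\
&\ge|X\wedge Y|^2+|U\wedge V|^2-C'\varepsilon
\end{align*}
for small $\varepsilon$, with $C$ and $C'$ independent of $\varepsilon$. By Lemma \ref{diag}, a product of two unit spheres has $\scal\ge4$ on $4$-planes. So our metric is positive on $4$-planes for small $\varepsilon$.

Each end is isometric to $S^{b-1}(\varepsilon)\times S^{a-1}(\varepsilon)\times[0,\infty)$. The plumbing identifications are isometries of the cross-sections. We can therefore join the ends by cylinders of arbitrary lengths, and we obtain metrics on $\partial W$ which are positive on $4$-planes.

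\subsection{The interior}

For $a\ge3$ let $D^a_L$ be a torpedo: a rotationally symmetric disc of positive scalar curvature which ends in a cylinder $S^{a-1}(\varepsilon)\times[0,L]$. Close each end of each base with $D^b_{2L}$. Give each disc bundle the connection metric with fibre $D^a_L$. Its scalar curvature is the sum of those of base and fibre, minus a term $O(\varepsilon^2)$ supported over the round part. So it is positive for small $\varepsilon$, uniformly in $L$.

Plumb the bundles along the isometric pieces $D^b_L\times D^a_L$. The result is a metric of positive scalar curvature on $W$, which is a product near the boundary except at the corners. Near a corner it is the product of $S^{b-1}(\varepsilon)\times S^{a-1}(\varepsilon)$ with the flat region
\[
\Omega_L=\{(s,t)\in[0,2L]^2:\min(s,t)\le L\}.
\]
In $\Omega_1$, round off the corner at $(1,1)$ and make the metric a product near the resulting boundary curve, without any change at distance more than $\frac12$ from $(1,1)$. Rescaling by $L$ gives a modification of $\Omega_L$ with curvature $O(L^{-2})$. For large $L$ the scalar curvature stays positive. The boundary near the former corner is again a cylinder over $S^{b-1}(\varepsilon)\times S^{a-1}(\varepsilon)$. So the boundary metric is one of those constructed above. \qed

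\section{Proof of Proposition \ref{warp}}\label{s6}

\subsection{Endomorphisms with evenly spread spectrum}

The tangent bundle of $X$ need not split. The following lemma serves as a substitute for a splitting into many summands of equal rank.

\begin{lem}\label{spread}
Let $X$ be a closed Riemannian manifold of dimension $d$, and let $l\ge1$. There are smooth, commuting, trace-free, symmetric endomorphisms $q_1,\dots,q_l$ of $TX$ with
\[
\|q_a\|=O(d^{-1/2}),\qquad\tr(q_aq_b)=\delta_{ab}+O(d^{-1/2}).
\]
Here $\|\cdot\|$ is the operator norm, and the constants depend only on $l$.
\end{lem}

\begin{proof}
Put $\mu=\lceil2\sqrt d\,\rceil$. The symmetric matrices with an eigenvalue of multiplicity at least $\mu$ form a finite union of submanifolds of codimension at least $\mu(\mu+1)/2-1>d$. A generic symmetric endomorphism $A$ of $TX$ avoids them. By compactness, its ordered eigenvalues satisfy $\lambda_{i+\mu-1}-\lambda_i\ge\eta$ everywhere for some $\eta>0$.

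Let $\chi\colon\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,-\eta]$ and to $1$ on $[\eta,\infty)$. For $x\in X$ put $F_x(s)=\frac1d\sum_j\chi(s-\lambda_j(x))$. Then $F_x(A_x)$ depends continuously on $x$, and $|F_x(\lambda_i)-i/d|\le\mu/d$. A smooth approximation $U$ of it has eigenvalues $i/d+O(d^{-1/2})$.

Let $q_a$ be the trace-free part of $\sqrt{2/d}\,\cos(2\pi aU)$. For every Lipschitz function $\varphi$ we have $\frac1d\tr\varphi(U)=\int_0^1\varphi+O(d^{-1/2})$. The claim follows from the orthogonality of the cosines.
\end{proof}

\subsection{The metric}

Let $(Y^k,g)$ satisfy $C_*$, with curvature operator $R$. For fixed $R$ the admissible forms $T$ make up a convex set, and the defining inequality is open. A partition of unity therefore gives a smooth positive definite $T$ on $Y$ and a number $\theta>0$ with $\Theta_{R,T}\ge\theta$ on all tangent subspaces. By Nash's embedding theorem \cite{Nas}, $T=\sum_{a=1}^ldu_a^2$ for smooth functions $u_a$ on $Y$. All constants below depend only on these data.

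Choose a metric $g_X$ on $X^d$, take the $q_a$ from Lemma \ref{spread}, and consider on $Y\times X$ the metrics
\[
g+\lambda^2g_X\bigl(e^{2\sum_au_aq_a}\,\cdot\,,\,\cdot\,\bigr).
\]
Since the $q_a$ commute, the local models are multiply warped products $g+\sum_{i=1}^de^{2f_i}dx_i^2$ on $Y\times\R^d$, where
\[
\|f_i\|_{C^2}=O(d^{-1/2}),\qquad\sum_if_i=0,\qquad T':=\sum_idf_i^2=T+O(d^{-1/2}).
\]

Write the curvature operator of a model as $R+R'$, with $R$ extended by zero, and let $e_i$ be the unit vector along $\partial_{x_i}$. Then $R'$ vanishes on $\Lambda^2TY$. It acts on $TY\wedge e_i$ as $-(\nabla^2f_i+df_i^2)$, and on $e_i\wedge e_j$ as $-\langle df_i,df_j\rangle$. Using $\sum f_i=0$ we find
\[
\Ric(R')=-T'\oplus\operatorname{diag}(-\Delta f_i),\qquad\scal(R')=-\tr T' .
\]

Let $P$ be a $p$-plane. It has an orthonormal basis in which all but at most $k$ vectors are tangent to $\R^d$. We have $\|R'\|=O(d^{-1/2})$, and $\|R'\|=O(d^{-1})$ on $\Lambda^2\R^d$. Hence
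\[
\scal_{R'}(P)=O\bigl(p\,d^{-1/2}+p^2d^{-1}\bigr).
\]
Put $\Pi=P^\perp$. Applying \eqref{compl} to $R'$ gives
\begin{align*}
\scal_{R+R'}(\Pi)&=\scal_R(\Pi)-\tr T+2\tr_PT+O\bigl((p+1)d^{-1/2}+p^2d^{-1}\bigr)\\
&=\Theta_{R,T}(\Pi)+O\bigl((p+1)d^{-1/2}+p^2d^{-1}\bigr).
\end{align*}
By Lemma \ref{tilt} the first term is at least $\theta$. If $p+1\le c\sqrt d$ with $c$ small enough, the error is less than $\theta/2$. So all local models have positive $p$-curvature, and \S\ref{models} completes the proof. \qed

\end{document}
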